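\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{On minimal lifts of 2-dimensional mod $p$ representations of
$\Gal(\bar\Q/\Q)$: a proof through weight 2 and level 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

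\begin{abstract}
We give a simpler proof of the theorem of Khare and Wintenberger on minimally ramified $p$-adic lifts of odd irreducible 2-dimensional mod $p$ representations of the absolute Galois group of $\Q$.

A change of basis in a $\varphi$-module of rank 2 takes the place of change of weight. A complete subvariety of a Hilbert modular variety takes the place of change of level. What remains is Taylor--Wiles patching in weight 2 and level 1. No potential modularity theorem or modularity lifting theorem is quoted.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p>3$ be a prime, $\F$ a finite field of characteristic $p$, and $\rhob:G_\Q\to\GL_2(\F)$ an odd, absolutely irreducible representation whose Serre weight $k$ (see \cite{Se}) satisfies $2\le k\le p+1$ and $k\ne p$. Khare and Wintenberger \cite[Theorem 2.1]{KW} proved that $\rhob$ has a $p$-adic lift which is minimally ramified at every prime. Their results on Serre's conjecture all start from this theorem. The hard point is that the minimal deformation ring is finite modulo $p$. This has been deduced from potential modularity and $R=\T$ theorems, where much of the work lies in moving a Hilbert modular form to the right weight and level. We arrange matters so that no such move is needed.

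We give new proofs of two results of \cite{KW}:

\begin{enumerate}
\item The existence of minimal lifts, with no restriction on the image of $\rhob$ and with both types of lift in weight $p+1$ (Theorem \ref{main}).

\item The fact that the minimal deformation ring is a finite flat complete intersection, whenever $\rhob$ is absolutely irreducible over $\Q(\zeta_p)$ (Theorem \ref{ring}).
\end{enumerate}

As in \cite{KW}, the problem is to rule out non-constant minimal deformations $\rho$ in characteristic $p$, and it is enough to consider those over $\F[[t]]$. The simplifications are these:

\smallskip
-- \emph{The weight.} After a tame base change, rescaling the two basis vectors turns the $\varphi$-module of $\rho$ at $p$ into one of weight 2. The new matrix lifts to $W(\F)[[t]]$ by inspection, and the lift joins $\rho$ to the Tate module of an elliptic curve (Section \ref{local}).

\smallskip
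-- \emph{The level.} A Hilbert modular variety of dimension at least 2 has only finitely many cusps, so a general hypersurface section through a CM point is complete. We apply Moret-Bailly's theorem to such a section. This gives an abelian variety with good reduction everywhere, so the only Hilbert eigenforms to be compared have level 1 (Sections \ref{patching} and \ref{global}).

\smallskip
-- \emph{The dihedral case.} Patching does not apply if $\rhob$ is reducible over $\Q(\zeta_p)$. But then all twists of $\rhob$ of weight at most $p+1$ have the same weight, and a theta series yields the lift directly (Section \ref{dihedral}).

\medskip
For comparison, the proof in \cite{KW} quotes both of Taylor's potential modularity theorems \cite{T2,T3}. It adjusts the level by the base change method of Skinner and Wiles and the weight by Hida theory, and then quotes $R=\T$ theorems of Fujiwara and Taylor. For solvable image it quotes Langlands--Tunnell and the weight and level parts of Serre's conjecture.

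The shortest later argument that we know is that of Emerton, Gee, Pan and Zhu \cite{EGPZ}, who prove a far more general theorem, but only for $\rhob$ absolutely irreducible over $\Q(\zeta_p)$. They reduce to weight 2 through the geometry of the moduli stack of $(\varphi,\Gamma)$-modules, and quote Snowden's finiteness theorem \cite{Sn}. The latter rests on potential modularity and on Kisin's modularity lifting theorem \cite{K4}. It therefore uses level raising and lowering after solvable base change, and the determination by Kisin and Gee of the components of Barsotti--Tate deformation rings.

Of the machinery in the last two paragraphs we keep only Moret-Bailly's theorem and the patching construction. Nor do we use Ihara's lemma or Taylor's method of avoiding it. Our other inputs are standard and are stated where they are needed. The main ones are the presentation of global deformation rings over local ones, Fontaine--Laffaille and Breuil--Kisin modules, the regularity of the generic fibre of crystalline deformation rings, and types for $\GL_2$. Like all earlier proofs, we take as given theta series, the Jacquet--Langlands correspondence, and the Galois representations attached to modular and Hilbert modular forms, with their local properties \cite{Ca1,T1,K3}.

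Many of the ideas below are borrowed. The plan of combining finiteness with B\"ockle's presentation \cite{Bo} is that of \cite{KW}, following de Jong \cite{dJ}. The use of two primes and a twisted Hilbert modular variety is Taylor's \cite{T2}, and our version is closest to \cite{Sn}. The observation that finiteness modulo $p$ can be checked in another weight is in \cite{AC,HP,EGPZ}; Proposition \ref{weight} is an explicit form of it, using a rescaling familiar from Breuil modules with descent data. Staying on one local component is a theme of \cite{BLGGT}, and Thorne \cite{Th} uses $p$-adic approximation by abelian varieties to reach a given component. Cutting out complete subvarieties of a Satake compactification is classical, but we know of no earlier use of it to remove changes of level from this argument.

\section{Minimal lifts, and reduction to representations over $\F[[t]]$}

We write $D_\ell\supset I_\ell$ for decomposition and inertia groups, $\chi$ for the cyclotomic character (of Hodge--Tate weight 1), $\omega$ for its reduction mod $p$, and $\omega_2$ for a fundamental character of level 2. A hat on a character denotes its Teichm\"uller lift. Put $W=W(\F)$ and write $\det\rhob=\omega^{k-1}\epsilon$. We enlarge $\F$ when convenient.

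A lift $\rho$ of $\rhob$ to a complete noetherian local ring is \emph{minimal at $\ell\ne p$}, in the sense of \cite{Di}, if the following holds. When $\rhob(I_\ell)$ has order prime to $p$, reduction is injective on $\rho(I_\ell)$. Otherwise $\rhob|_{I_\ell}\cong\xi\otimes\smat1*01$ for a character $\xi$, and we ask that $\rho|_{I_\ell}\cong\hat\xi\otimes\smat1*01$.

Put $\kappa=k$ if $k<p$. If $k=p+1$, choose $\kappa$ to be either $p+1$ or $2$.

\begin{theorem}[Khare--Wintenberger]\label{main}
Let $p>3$, and let $\rhob:G_\Q\to\GL_2(\F)$ be odd and absolutely irreducible, of Serre weight $k$ with $2\le k\le p+1$ and $k\ne p$. For each choice of $\kappa$ there is a lift $\rho$ of $\rhob$ to the integers of a finite extension of $\Q_p$ which is minimal at all $\ell\ne p$, has Hodge--Tate weights $(0,\kappa-1)$, and at $p$ is crystalline if $\kappa=k$, and semistable but not crystalline if $\kappa\ne k$.
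\end{theorem}

\subsection{Representations that are reducible over $\Q(\zeta_p)$}\label{dihedral}

We first prove the theorem when $\rhob|_{G_{\Q(\zeta_p)}}$ is not absolutely irreducible. We use the arguments of Deligne--Serre \cite{DS} and Ash--Stevens \cite{AS}, carrying types along as in \cite{CDT}.

By Clifford theory, $\rhob$ is induced from a character $\psi$ of the kernel of $\eta=\omega^{(p-1)/2}$. Then $\rho_1=\mathrm{Ind}\,\hat\psi$ is an odd lift with image of order prime to $p$, so it is minimal at all $\ell\ne p$. It comes from a theta series of weight 1, generating an automorphic representation $\pi$. By \cite{He}, each $\pi_\ell$ contains an irreducible representation $\sigma_\ell$ of $\GL_2(\Z_\ell)$, trivial for almost all $\ell$, with this property: any infinite-dimensional irreducible representation of $\GL_2(\Q_\ell)$ containing $\sigma_\ell$ has a parameter with zero monodromy and with restriction $\rho_1|_{I_\ell}$ to inertia. Let $\sigma$ be a stable lattice in $\bigotimes_{\ell\ne p}\sigma_\ell$ over a large $p$-adic ring of integers $\cO$ with uniformizer $\varpi$.

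Let $n$ be a sufficiently divisible multiple of $p$, and $\Lambda_j$ the lattice of adelic cusp forms of weight $j$ and full level $n$ with $\cO$-integral expansions at all cusps. From $\pi$ we get an equivariant map $\phi:\sigma\to\Lambda_1$ which is nonzero mod $\varpi$ and is a Hecke eigenvector away from $n$. The level 1 Eisenstein series of weight $p-1$ is $1$ mod $p$. Its product with $\phi$ is therefore a nonzero eigenvector mod $\varpi$, with the same eigenvalues, in the lattice of equivariant maps $\sigma\to\Lambda_p$. By \cite[Lemme 6.11]{DS} these eigenvalues lift to characteristic 0. So $\rhob$ arises from a cuspidal representation of weight $p$ that contains $\sigma$.

Let $\mathfrak m$ be the maximal ideal of the Hecke algebra away from $n$ given by $\rhob$. For a finitely generated $\cO$-module $V$ with a continuous action of $\GL_2(\Z_p)$, put
\[ H(V)=H^1(\SL_2(\Z),V\otimes\sigma^\vee)_{\mathfrak m}. \]
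This functor is exact, because $H^0$ is Eisenstein and $H^2$ is killed by 12. By Eichler--Shimura it is nonzero on $\Sym^{p-2}\cO^2\otimes\cO[\GL_2(\Z/p^a)]$ for some $a$, hence on some irreducible subquotient of this module. That subquotient is the reduction of $V=\Sym^{j-2}\cO^2\otimes(\hat\omega^i\circ\det)$ for some $i$ and some $2\le j\le p+1$. By exactness $H(V)$ is nonzero and torsion free. After twisting by a power of $\hat\omega$, we obtain a newform $f$ of weight $j$ and level prime to $p$, whose automorphic representation contains $\sigma$, with $\rhob_f\cong\rhob\otimes\omega^m$ for some $m$.

By theorems of Deligne and Fontaine \cite[Theorems 2.5, 2.6]{Ed}, the two characters of $I_p$ in $\rhob_f$ are
\[ \{\omega^{j-1},1\}\quad\text{or}\quad\{\omega_2^{j-1},\omega_2^{p(j-1)}\}. \]
Their ratio is $\eta$, since $\rhob_f\cong\rhob_f\otimes\eta$. This forces $j=(p+1)/2$ in the first case, and $j=(p+3)/2$, with characters of level 2, in the second. By the definition of the Serre weight, the same holds for $\rhob$ and $k$. Twisting by $\omega$ preserves the level of the characters, so $j=k$ and the two pairs of characters coincide. Thus $\omega^m\in\{1,\eta\}$, and $\rhob_f\cong\rhob$.

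Now $\rho_f$ is crystalline of weights $(0,k-1)$, and $\rho_f|_{I_\ell}\cong\rho_1|_{I_\ell}$ for $\ell\ne p$ by \cite{Ca1}. As $k<p$, this proves Theorem \ref{main} in this case.

\subsection{The minimal deformation ring}

In the rest of the paper $\rhob|_{G_{\Q(\zeta_p)}}$ is absolutely irreducible. A lift is called \emph{minimal} if it has determinant $\chi^{\kappa-1}\hat\epsilon$, is minimal at all $\ell\ne p$, and its restriction to $D_p$

\smallskip
-- comes from a Fontaine--Laffaille module of weights $(0,k-1)$, if $k<p$;

-- has an unramified quotient that is free of rank 1, if $k=p+1$.

\smallskip\noindent
Let $R$ be the universal ring for minimal deformations.

\begin{theorem}\label{ring}
The ring $R$ is finite and flat over $W$, and is a complete intersection.
\end{theorem}

This gives a minimal lift in characteristic 0, which is as required in Theorem \ref{main}. For $k<p$ this is Fontaine--Laffaille theory. For $k=p+1$, the lift is an extension on $D_p$ of an unramified character by an unramified twist of $\chi^{\kappa-1}$. Such an extension is semistable, and is crystalline if $\kappa>2$ (see \cite[3.9]{BK}). If $\kappa=2$ it is not crystalline, because $\rhob$ is tr\`es ramifi\'ee.

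We deduce Theorem \ref{ring} from the following statement, whose proof occupies Sections \ref{local}--\ref{global}.

\begin{theorem}\label{constant}
If $\rho:G_\Q\to\GL_2(\F[[t]])$ is a minimal lift of $\rhob$, then all traces of $\rho$ lie in $\F$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ring}]
Say that a ring has \emph{excess} $d$ if it can be written as $W[[x_1,\dots,x_a]]/(f_1,\dots,f_b)$ with $a-b\ge d$. Let $R_\ell$ classify framed lifts of $\rhob|_{D_\ell}$ with the determinant and the local condition above. It is a power series ring in 3 variables if $\ell\ne p$, and in 4 variables if $\ell=p$ and $k<p$ (\cite{Ra}, \cite[\S\S2.4.1, 2.4.4]{CHT}).

If $k=p+1$, then $R_p$ still has excess 4. Indeed, let $\mathfrak b$ be the module of upper triangular matrices of trace 0. Upper triangular lifts with fixed determinant are classified by a ring of excess $\dim Z^1(D_p,\mathfrak b)-\dim H^2(D_p,\mathfrak b)$, which is 4 by the local Euler characteristic formula. Making the quotient character unramified is one equation, as $1+p\Z_p$ is procyclic. The stable line is unique, since $\omega|_{I_p}\ne1$, and its position is one further variable.

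Let $\Sigma$ consist of $p$ and the primes ramified in $\rhob$, and put $s=|\Sigma|$. Since $\rhob$ is odd and $H^0(G_\Q,\mathrm{ad}^0\rhob(1))=0$, B\"ockle's presentation, in the form \cite[Proposition 4.1.5]{K2}, gives for some $m$
\[ R[[z_1,\dots,z_{4s-1}]]\cong\Big(\widehat{\bigotimes}_{\ell\in\Sigma}R_\ell\Big)[[x_1,\dots,x_{m+s-1}]]/(f_1,\dots,f_{m+1}). \]
The right side has excess $(3s+1)+(s-2)=4s-1$, so $R$ has excess 0.

If $R/p$ had positive dimension, it would have a quotient that is a domain of dimension 1, with normalization $\F'[[t]]$ for some finite $\F'/\F$. But $R$ is generated by traces \cite{Ca2}, so this contradicts Theorem \ref{constant} for $\rhob\otimes\F'$. Hence $R/p$ is finite. In a presentation of $R$ of excess 0, the relations together with $p$ then form a system of parameters, and so a regular sequence. The theorem follows.
\end{proof}

\section{From weight $k$ to weight 2 in characteristic $p$}\label{local}

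\subsection{Components of Barsotti--Tate lifting rings}

Let $q$ be an odd prime, $K/\Q_q$ a finite extension containing $\zeta_q$, and $\cO$ the integers of a finite extension of $\Q_q$. In this paper a 2-dimensional $q$-adic representation of $G_K$ is \emph{Barsotti--Tate} if it is crystalline of weights $(0,1)$ with determinant $\chi$. It is \emph{ordinary} if it also has an unramified quotient of rank 1.

Let $R_K$ be the reduced $\cO$-flat quotient of the framed lifting ring of the trivial representation whose $\bar\Q_q$-points are the Barsotti--Tate lifts. By \cite[Theorem 3.3.8]{K3}, $R_K[1/q]$ is regular of pure dimension $3+[K:\Q_q]$. So each $\cO$-point $r$ lies on exactly one irreducible component $Z(r)$ of $\Spec R_K$. We say that a lift to a local $\cO$-algebra \emph{lies on} $Z(r)$ if its classifying map factors through $Z(r)$.

\begin{lemma}\label{comp}
Let $r,r'$ be $\cO$-points of $R_K$.

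(i) Lying on $Z(r)$ is invariant under conjugation.

(ii) If $r$ and $r'$ are ordinary, then $Z(r)=Z(r')$.

(iii) There is an $N$, depending only on $r$, such that $r'\cong r$ mod $q^N$ implies $Z(r')=Z(r)$.
\end{lemma}

\begin{proof}
A family of Barsotti--Tate lifts over an $\cO$-flat domain lies on a single component. For (i), conjugate the universal lift on $Z(r)$ by $1+(x_{ij})$, with four formal variables, and conjugate $r$ by the universal matrix over the $q$-adic completion of $\cO[\GL_2]$. These two families show that $Z(r)$ is stable under matrices congruent to 1 and under $\GL_2(\cO)$.

For (ii), we may suppose $r=\smat{\chi\mu^{-1}}{b}{0}{\mu}$ with $\mu$ unramified. Replacing $b$ by $xb$, over the $q$-adic completion of $\cO[x]$, joins $r$ to $\chi\mu^{-1}\oplus\mu$. Taking $\mu(\Frob)=1+x$, over $\cO[[x]]$, joins this to $\chi\oplus1$.

For (iii), choose $f\in R_K$ vanishing on all the other components, with $f(r)\ne0$. Take $N$ with $f(r)\notin q^N\cO$. By (i) we may suppose $r'\equiv r$ mod $q^N$, and then $f(r')\ne0$.
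\end{proof}

\subsection{Joining a minimal lift to an elliptic curve}

Let $\rho$ be as in Theorem \ref{constant}, so that $\det\rho=\det\rhob$. Suppose that $\F$ contains the quadratic extension of a field of definition of $\rhob$.

\begin{prop}\label{weight}
There is an elliptic curve $E_1/\Q$ with good reduction at $p$ such that, for every finite extension $K'$ of a suitable $p$-adic field, $\rho|_{G_{K'}}$ lies on the component $Z(T_pE_1\otimes W)$ of $\Spec R_{K'}$.
\end{prop}

We first fix notation. Put $e=p^2-1$ and $K=\Q_p(\pi)$ with $\pi^e=-p$; this field contains $\zeta_p$. Choose compatible $p$-power roots of $\pi$, generating $K_\infty$. Their $e$-th powers generate an extension $\Q_{p,\infty}$ of $\Q_p$. The fields of norms of these two towers are $\F_p((w))\supset\F_p((u))$, with $u=w^e$. Put $P=w^e+p=u+p$.

For a matrix $N$, let $T(N)$ be the dual of the representation of $G_{K_\infty}$ (or $G_{\Q_{p,\infty}}$) attached to the \'etale $\varphi$-module with $\varphi(e_j)=\sum_iN_{ij}e_i$. Here $\varphi(w)=w^p$, and $\varphi$ is linear over the coefficient ring. We use two standard facts.

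\smallskip
(FL) Let $1\le h\le p-2$. Suppose that a representation of $D_p$ over $\F[[t]]$ corresponds, contravariantly, to the Fontaine--Laffaille module with basis $e_1,e_2$ in degrees $0,h$, with $\varphi_0(e_1)=ae_1+ce_2$ and $\varphi_h(e_2)=be_1+de_2$. Then its restriction to $G_{\Q_{p,\infty}}$ is $T\smat{a}{bu^h}{c}{du^h}$. This is the comparison of \cite{Br}, written in matrices in \cite[\S2.2]{HLM}, applied modulo each power of $t$.

\smallskip
(BK) Let $B$ be finite and flat over $\Z_p$, and let $N\in M_2(B[[w]])$ have determinant $P$. Then $T(N)$ extends functorially to a $B$-linear crystalline representation of $G_K$ of weights $0,1$ and determinant $\chi$, whose contravariant crystalline Frobenius has matrix $N(0)$. Restriction to $G_{K_\infty}$ is fully faithful on crystalline representations. The same holds for $\Q_p$ and $u$. See \cite[Corollary 2.1.14, Theorem 2.2.7]{K1}.

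\begin{lemma}\label{tower}
Two continuous homomorphisms $r,r':G_K\to\GL_2(\F[[t]])$ that agree on $G_{K_\infty}$ agree on an open subgroup of $G_K$.
\end{lemma}

\begin{proof}
We use Grothendieck's monodromy argument. Put $J=K_\infty(\mu_{p^\infty})$. By Kummer theory $\pi$ is not a $p$-th power in $K(\mu_{p^\infty})$. So $\Gal(J/K)=\Z_p\rtimes(1+p\Z_p)$, the second factor being $\Gal(J/K_\infty)$. This group acts on the finite-dimensional space $\mathrm{Hom}_{G_J}(r,r')[1/t]$. A generator $\tau$ of $\Z_p$ is conjugate to $\tau^{1+p}$, so its eigenvalues are roots of unity. As the characteristic is $p$, it acts with finite order. The identity matrix belongs to this space and is fixed by $\Gal(J/K_\infty)$ and by a power of $\tau$, hence by an open subgroup.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
Suppose first that $k=p+1$. Then $\rho|_{D_p}\cong\smat{\omega\mu_1}{*}{0}{\mu_2}$ with $\mu_1,\mu_2$ unramified. Restrict the extension class to $I_p$, and apply the map $H^1(I_p,\F_p(1))\to\F_p$ given by Kummer theory and the valuation. We get $y\in\F[[t]]$ with $(\mu_1/\mu_2)(\Frob)\,y=y$. Since $\rhob$ is tr\`es ramifi\'ee, $y$ is a unit. So $\mu_1=\mu_2$, and $\mu_1^2=\epsilon$ has finite order. An open subgroup of $D_p$ therefore acts through an abelian group of exponent $p$, which is finite by local class field theory. Thus $\rho|_{G_{K'}}$ is trivial for large $K'$. It then lies on every component, and any $E_1$ with good reduction will do.

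Now let $k<p$ and $h=k-1$, and use the notation of (FL). As $\det\rho$ is constant, so is $ad-bc$. After an unramified twist of finite order, which is harmless, we have $ad-bc=1$. There are two cases.

If $a$ is a unit, replace $e_1$ by $\varphi_0(e_1)$. Since $\varphi_0(e_2)=0$, this makes $c=0$ and $d=a^{-1}$. In the basis $e_1,\ w^{-(p+1)(h-1)}e_2$, the $\varphi$-module of $\rho|_{G_{K_\infty}}$ has matrix
\begin{equation}\label{ord}
N=\mat{a}{b\,w^{(p+1)(p-h)}}{0}{a^{-1}w^e}.
\end{equation}

If $t\mid a$, then $b$ is a unit, and we replace $e_1$ by $\varphi_h(e_2)$. This makes $(b,c,d)=(1,-1,0)$, and does not change $a$, which is the trace of $\varphi_0$. In the basis $w^{p-h}e_1,\ w^{1-ph}e_2$ the matrix is
\begin{equation}\label{ss}
N=\mat{a\,w^{(p-1)(p-h)}}{1}{-w^e}{0}.
\end{equation}

In both cases, lift $a$ and $b$ to $W[[t]]$, keeping $t\mid a$ in the second case, and replace $w^e$ by $P$ in the bottom row. This gives a lift $\tilde N$ of $N$ with determinant $P$. Apply (BK) over $W[[t]]/(f)$ for all distinguished polynomials $f$, and pass to the limit. We obtain $\tilde\rho:G_K\to\GL_2(W[[t]])$, all of whose $\bar\Q_p$-specializations are Barsotti--Tate. In a suitable basis, $\tilde\rho$ mod $p$ agrees with $\rho$ on $G_{K_\infty}$, and hence on an open subgroup by Lemma \ref{tower}. As $W[[t]]$ is a domain, for large $K'$ the lift $\rho|_{G_{K'}}$ lies on $Z(r)$, where $r=\tilde\rho$ mod $t$.

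In case (\ref{ord}), $r$ is ordinary. Take any $E_1$ with good ordinary reduction at $p$ and use Lemma \ref{comp}(ii).

In case (\ref{ss}), take $E_1$ with good supersingular reduction, so that $a_p(E_1)=0$. At $t=0$ the matrix $\tilde N$ is $\smat{0}{1}{-(u+p)}{0}$. By (BK), $r$ comes from a Barsotti--Tate representation of $G_{\Q_p}$ over $\Z_p$ whose crystalline Frobenius has characteristic polynomial $X^2+p$. There is only one filtered $\varphi$-module with this polynomial and weights $(0,1)$: take a basis $x,\varphi x$ with $x\in\mathrm{Fil}^1$. So that representation is a lattice in $V_pE_1$, and it is isomorphic to $T_pE_1$ because $E_1[p]$ is irreducible over $\Q_p$.
\end{proof}

\section{Patching in level one}\label{patching}

Let $F$ be a totally real field of even degree, $q\ge5$ a prime with $[F(\zeta_q):F]=q-1$, and $\cO$ the integers of a finite extension of $\Q_q$. Here \emph{modular} means attached to a cuspidal Hilbert eigenform of parallel weight 2, level 1 and trivial character. The next proposition is the basic Taylor--Wiles argument, in the form given to it by Diamond, Fujiwara and Kisin.

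\begin{prop}\label{patch}
Let $r_0:G_F\to\GL_2(\cO)$ be modular. Suppose that $\bar r_0$ is absolutely irreducible on $G_{F(\zeta_q)}$, is trivial on $G_{F_v}$ for all $v\mid q$, and has all its eigenvalues in the residue field of $\cO$. Let $B$ be a complete noetherian local $\cO$-algebra with the same residue field which is a domain, of any characteristic. Let $r:G_F\to\GL_2(B)$ be a lift of $\bar r_0$ with determinant $\chi$, unramified outside $q$, and such that $r|_{G_{F_v}}$ lies on $Z(r_0|_{G_{F_v}})$ for all $v\mid q$.

Then the traces of $r$ lie in a finite $\cO$-subalgebra of $B$. If $B=\cO$, then $r$ is modular.
\end{prop}

\begin{proof}
Let $D$ be the quaternion algebra over $F$ ramified exactly at the infinite places, with a maximal order $\cO_D$. Let $H$ be the module of $\cO$-valued functions on the finite adelic double quotient $D^\times\backslash\widehat D^\times/\widehat\cO_D^\times\widehat F^\times$, localized at $\bar r_0$. Let $\T\subset\mathrm{End}(H)$ be the Hecke algebra away from $q$. Let $R_F$ classify deformations of $\bar r_0$ with determinant $\chi$, unramified outside $q$, whose restriction at each $v\mid q$ factors through $R_{F_v}$. The Galois representations of Hilbert eigenforms give a surjection $R_F\to\T$ (\cite{T1}, and \cite[Theorem 4.3]{K3} at $v\mid q$). By Jacquet--Langlands, $r_0$ lies in the support of $H$.

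Let $s$ be the number of places above $q$. The patching construction (\cite[\S\S3.2--3.4]{K4}, \cite[\S5]{Ge}) gives an integer $m$ and local homomorphisms $S_\infty\to R_\infty\to R_F$, where
\[ S_\infty=\cO[[y_1,\dots,y_{m+4s-1}]],\qquad
R_\infty=\Big(\widehat{\bigotimes}_{v\mid q}R_{F_v}\Big)[[x_1,\dots,x_{m+s-1-[F:\Q]}]]. \]
The second map is surjective, kills the $y_i$, and classifies the local restrictions of a universal lift. It also gives an $R_\infty$-module $H_\infty$, finite and free over $S_\infty$, with $H_\infty/(y_i)H_\infty\cong H$ as $R_\infty$-modules.

The construction has two requirements. One is the existence of Taylor--Wiles primes \cite[Proposition 3.2.5]{K4}, which follows from irreducibility over $F(\zeta_q)$ and, when $q=5$, from $[F(\zeta_5):F]=4$. The other, needed for freeness over the diamond operators, is that $D^\times/F^\times$ have no element of order $q$. This holds because $[F(\zeta_q):F]>2$.

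Both $S_\infty$ and $R_\infty$ have dimension $m+4s$. So $H_\infty$ has depth $\dim R_\infty$, and its support is a union of irreducible components of $\Spec R_\infty$. Completed tensor products preserve regularity of the generic fibre, and they preserve integrality for $\cO$-flat domains with regular generic fibre and an $\cO$-point \cite[Proposition 2.2]{KW2}. Hence the $Z(r_0|_{G_{F_v}})$ together define one component $Z$ of $\Spec R_\infty$, and it is the only one through $r_0$. It follows that $Z$ lies in the support of $H_\infty$.

The kernel of the map $R_\infty\to R_F\to B$ given by $r$ is a prime ideal. It belongs to $Z$, by the hypothesis and Lemma \ref{comp}(i), and it contains the $y_i$. So it lies in the support of $H$. This says that $R_F\to B$ factors through $\T$, which proves both assertions.
\end{proof}

\section{Abelian varieties with good reduction everywhere}\label{global}

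We now prove Theorem \ref{constant}. Note that $\rho$ has finite image on inertia at every prime other than $p$. Indeed, by minimality only a unipotent part needs attention, and it is procyclic and killed by $p$.

Let $E_0$ be the CM elliptic curve $y^2=x^3-x$. Fix a prime $\ell>p$ so large that $G_\Q$ acts on $E_0[\ell]$ through the full normalizer of a Cartan subgroup. Then $E_0[\ell]$ is absolutely irreducible over $\Q(\zeta_\ell)$. Let $L$ be the field cut out by $\rhob$, $E_0[\ell]$ and $\mu_{p\ell}$.

The character $\omega^{-1}\det\rhob$ is even. So the obstruction to its having a square root, an element of $H^2(G_\Q,\pm1)=\mathrm{Br}(\Q)[2]$, vanishes at infinity. Choose a real quadratic field $F_0\not\subset L$ that is non-split at the finitely many primes where the obstruction is nonzero. On $G_{F_0}$ we then have $\omega^{-1}\det\rhob=\theta^2$ for a character $\theta$. Put
\[ \rho'=\rho|_{G_{F_0}}\otimes\theta^{-1},\qquad\text{so that }\det\rho'=\omega. \]
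Enlarge $\F$ to contain the values of $\theta$, and then replace it by its quadratic extension. In particular $g=[\F:\F_p]$ is even. By weak approximation, choose a totally real field $M$ of degree $g$ in which $p$ and $\ell$ are inert, and identify $\cO_M\otimes\Z_p$ with $W$.

\begin{prop}\label{av}
There are a totally real field $F\supset F_0$, linearly disjoint from $L$ over $\Q$, and an abelian variety $A/F$ of dimension $g$ with real multiplication by $\cO_M$, such that:

(i) $A[p]\cong\rhob'|_{G_F}$ and $A[\ell]\cong E_0[\ell]\otimes\cO_M$;

(ii) $A$ and $E_0$ have good reduction at every finite place of $F$, and $\rho'|_{G_F}$ is unramified outside $p$;

(iii) $G_{F_v}$ acts trivially on $A[p\ell]$ for $v\mid p\ell$; at $v\mid\ell$, $T_\ell A$ lies on $Z(T_\ell E_0\otimes\cO_M)$; and at $v\mid p$, $\rho'$ lies on $Z(T_pA)$.
\end{prop}

\begin{proof}
\emph{The moduli space.} Put $n=p\ell$ and $V=\rhob'\times(E_0[\ell]\otimes\cO_M)$, and fix an isomorphism of $G_{F_0}$-modules $\wedge^2_{\cO_M}V\cong\cO_M\otimes\mu_n$. Let $X/F_0$ classify $g$-dimensional abelian varieties $A$ with multiplication by $\cO_M$, polarized by the inverse different, together with an $\cO_M$-linear isomorphism $V\cong A[n]$ respecting the pairings (see \cite{Rap,T2}). This is a fine moduli space. It is smooth and geometrically connected, its complex points being the quotient of a product of $g$ upper half planes by the principal congruence subgroup of level $n$ in $\SL_2(\cO_M)$. Its minimal compactification $X^*$ is projective over $F_0$, and $X^*\setminus X$ is finite.

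Let $E_1$ be given by Proposition \ref{weight}. For $i=0,1$, the isomorphisms $V\cong E_i[n]\otimes\cO_M$ respecting the pairings form a nonempty finite \'etale $F_0$-scheme $C_i$, and $E_i\otimes\cO_M$ defines a map $C_i\to X$. The scheme $C_0$ has a point at each real place. Indeed, complex conjugation acts on both modules as $\mathrm{diag}(1,-1)$, and we can rescale an eigenvector to match the pairings.

\smallskip
\emph{A complete subvariety.} Let $Y$ be a general hypersurface section of $X^*$ over $F_0$, of large degree, through the images of $C_0$ and $C_1$. It misses the finite set $X^*\setminus X$. It is smooth at the assigned points because the degree is large, and elsewhere by Bertini's theorem. It is geometrically connected because $g\ge2$.

Thus $Y$ is a \emph{projective} variety carrying an abelian scheme. Both spread out over $\cO_{F_0}[1/N]$ for some integer $N$. By the valuative criterion of properness, the fibre at \emph{any} point of $Y$ over a number field has good reduction away from $N$. Let $S$ consist of the primes dividing $2nN$ and those below a place where $\rho'$ ramifies.

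\smallskip
\emph{The places above $S$.} Choose a totally real $F_1\supset F_0$, linearly disjoint from $L$, whose completions at all places $v$ above $S$ are so large that:

\smallskip
-- $V$, $E_0[n]$, $E_1[n]$ and $\theta$ are trivial over $F_{1,v}$, and $E_0$ has good reduction there (this is possible since $E_0$ has CM);

-- $\rho'$ is unramified at $v$ if $v\nmid p$, and Proposition \ref{weight} applies to $F_{1,v}$ if $v\mid p$.

\smallskip\noindent
To find $F_1$, use weak approximation and Krasner's lemma to get a rational polynomial with real roots and suitable factors at the primes of $S$, which is Eisenstein at some other prime unramified in $LF_0$. Then adjoin a root to $F_0$.

At a real place $v$ let $\Omega_v=Y(F_{1,v})$, which we have seen is nonempty. At $v$ above $S$ take a point $y_v\in Y(F_{1,v})$, coming from $C_1$ if $v\mid p$ and from $C_0$ otherwise. Its fibre has good reduction. So do the fibres $A_y$ for $y$ in a neighbourhood $\Omega_v$ of $y_v$, because integral points are open in the moduli scheme of polarized abelian varieties with level structure ($p$ or $\ell$, whichever is prime to $v$).

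If $v\mid q$ with $q\in\{p,\ell\}$, we shrink $\Omega_v$ further. For each $a$, the $\cO_M[G_{F_{1,v}}]$-module $A_y[q^a]$ is locally constant in $y$, by Krasner's lemma. So by Lemma \ref{comp}(iii) we may suppose that $Z(T_qA_y)=Z(T_qA_{y_v})$ for all $y\in\Omega_v$.

\smallskip
\emph{The global point.} Moret-Bailly's theorem (\cite{MB}, in the form \cite[Proposition 2.1]{HSBT}) applies to a smooth geometrically connected variety $Y/F_1$ with nonempty open sets $\Omega_v\subset Y(F_{1,v})$ at finitely many places. It gives a finite extension $F/F_1$, linearly disjoint from a given finite extension and split completely at those places, and a point of $Y(F)$ lying in $\Omega_v$ at every place above each $v$. Take the given extension to be $LF_1$, and let $A$ be the fibre at this point.

Then $F$ is totally real and (i) holds. Good reduction holds outside $S$ because $Y$ is complete, and above $S$ by the choice of $\Omega_v$. The rest of (ii) and (iii) follows from the choices of $F_1$ and $\Omega_v$ and from Proposition \ref{weight}.
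\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Take $F$ and $A$ as in Proposition \ref{av}. The degree of $F$ is even because $F\supset F_0$. Let $q\in\{p,\ell\}$. Since $F$ is linearly disjoint from $L$, we have $[F(\zeta_q):F]=q-1$, and $A[q]$ is absolutely irreducible over $F(\zeta_q)$. Its eigenvalues lie in $\cO_M/q$ by the choice of $\F$. The module $T_qA$ is free of rank 2 over $\cO_M\otimes\Z_q$, has determinant $\chi$, and is unramified outside $q$.

The representation $T_\ell E_0$ of $G_F$ is induced from a Hecke character of $F(\sqrt{-1})$, so it comes from a theta series. This has level 1, since $E_0/F$ has good reduction everywhere. Proposition \ref{patch}, with $q=\ell$, $r_0=T_\ell E_0\otimes\cO_M$ and $r=T_\ell A$, shows that $T_\ell A$ is modular. The Frobenius traces of $T_\ell A$ and $T_pA$ are the same elements of $\cO_M$, and the Hecke operators are defined over $\Z$. So $T_pA$ is modular too.

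Now apply Proposition \ref{patch} with $q=p$, $r_0=T_pA$ and $r=\rho'|_{G_F}$. The traces of $\rho'|_{G_F}$ lie in a finite subring of $\F[[t]]$, that is, in $\F$. Every $\gamma\in G_\Q$ has a positive power in $G_F\cap\ker\theta$, so the eigenvalues of $\rho(\gamma)$ are algebraic over $\F$. Its trace therefore lies in $\bar\F\cap\F[[t]]=\F$.
\end{proof}

This completes the proofs of Theorems \ref{ring} and \ref{main}.

\medskip
\noindent{\bf Remark:} The applications in \cite{KW} to compatible systems and to Serre's conjecture in low levels and weights combine Theorem \ref{main} with further results. We have not changed those deductions.

\end{document}
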